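\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A priori estimates on $S^3$]{A short proof of the a priori estimates for the scalar curvature equation on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prescribed scalar curvature, a priori estimates, Kazdan-Warner identities}
\subjclass[2020]{35J60, 35B45, 53C21}

\begin{abstract}
We give a short proof of Schneider's a priori estimates for the prescribed scalar
curvature equation on $S^3$, in which the Laplacian of the curvature function may vanish
at critical points. The Kazdan-Warner identities and one explicit solution of the
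linearized equation replace the finite dimensional reduction. The one bubble estimate
that we need is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be the round metric of the unit sphere $S^3\subset\R^4$ and let $k$ be a function on
$S^3$. The metric $\phi^4g_0$ has scalar curvature $6(1+tk)$ exactly when
\begin{equation}\label{eq:sphere}
-8\Delta_{S^3}\phi+6\phi=6(1+tk)\phi^5,\quad \phi>0\ \text{ in } S^3 .
\end{equation}
The case $t=1$ is the Nirenberg problem, and the parameter $t$ connects it to the case of constant
curvature. For $\theta\in S^3$ let $\St_\theta:\R^3\to S^3\setminus\{-\theta\}$ be the inverse
stereographic projection with $\St_\theta(0)=\theta$, and put
\[
k_\theta:=k\circ\St_\theta,\qquad U(x):=(1+|x|^2)^{-\frac12}.
\]
Then \eqref{eq:sphere} becomes
\begin{equation}\label{eq:flat}
-\Delta u=3(1+tk_\theta)u^5\ \text{ in }\R^3,\qquad u:=U\cdot(\phi\circ\St_\theta).
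\end{equation}

For $t=0$ the solutions form a noncompact orbit of the conformal group, and for $t\neq0$ they are
constrained by the Kazdan-Warner identities \cite{KW,BE}. The classical existence results of Bahri
and Coron \cite{BC}, Chang, Gursky and Yang \cite{CGY}, and Schoen and Zhang \cite{SZ} assume that
$1+k$ is positive and that the set
\[
\cA:=\{\theta\in S^3:\ \nabla k(\theta)=0\text{ and }\Delta_{S^3}k(\theta)=0\}
\]
is empty. In that case the solutions of \eqref{eq:sphere} are uniformly bounded for
$t\in[\delta,1]$ by \cite{CGY}, and for $t\in(0,1]$ by Chen and Lin \cite{CL01} if $k$ is a Morse
function.

Schneider \cite{S1} found out what happens when $\cA\neq\emptyset$, and used the answer in
\cite{S2,S3} to compute the degree of \eqref{eq:sphere}. Let $\theta\in\cA$, suppose that
$H:=D^2k_\theta(0)$ is invertible, and let $T^2k_\theta$ be the second Taylor polynomial of $k_\theta$
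at $0$. Following \cite{S1} we set
\begin{align*}
a_0(\theta)&:=\lim_{r\to0}\int_{|x|>r}\big(k_\theta(x)-T^2k_\theta(x)\big)|x|^{-6}\,dx,\\
a_1(\theta)&:=\Delta^2k_\theta(0)+\nabla\Delta k_\theta(0)\cdot H^{-1}\nabla\Delta k_\theta(0),\\
a_2(\theta)&:=k_\theta(0)\,a_1(\theta)-\sigma(\theta),\quad\text{where }\
\sigma(\theta):=\frac{15}{8\pi}\int_{|x|=1}(x\cdot Hx)^2 .
\end{align*}

\begin{theorem}[Schneider {\cite[Theorem 1.1]{S1}}]\label{t:main}
Let $k\in C^4(S^3)$ with $1+k>0$, and assume that $D^2k_\theta(0)$ is invertible for every
$\theta\in\cA$. Put
\[
M:=\{\theta\in\cA:\ a_0(\theta)=0\text{ and }a_2(\theta)\neq0\}
\]
and fix $\alpha\in(0,1)$. For each $\delta>0$ there is $C=C(k,\delta)$ with the following property.
If $t\in(0,1]$ and
\begin{equation}\label{eq:gap}
\Big|t+\frac{a_1(\theta)}{a_2(\theta)}\Big|\ge\delta\quad\text{for all }\theta\in M,
\end{equation}
then every solution $\phi$ of \eqref{eq:sphere} satisfies
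\[
C^{-1}\le\phi\le C\quad\text{and}\quad\|\phi\|_{C^{2,\alpha}(S^3)}\le C .
\]
\end{theorem}

In \cite{S1} the theorem is stated for $k\in C^5$, with the remark that $C^4$ is enough. The proof
there starts from the blow up analysis of \cite{SZ,Li} and performs a finite dimensional reduction.
The linearized equation is solved by a series of Jacobi polynomials, and the reduced map is then
expanded and differentiated. That machinery also produces curves of blowing up solutions at the
exceptional values of $t$ \cite[Theorems 1.2 and 1.4]{S1}, which we do not revisit. Our purpose is to
prove Theorem~\ref{t:main} without any of it. Apart from standard linear elliptic theory \cite{GT},
we quote only the Liouville theorem of Caffarelli, Gidas and Spruck.

The argument runs as follows. Section~\ref{s:prelim} collects three elementary lemmas. In
Section~\ref{s:blowup} we rescale a blowing up sequence around its \emph{global} maximum, at a scale
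$\mu\to0$, and show that the rescaled solutions satisfy $v\le2U$ in all of $\R^3$. This bound lets us
pass to limits by dominated convergence. In Section~\ref{s:expansion} we find that the blow up
point lies in $\cA$ and that $\mu^{-2}(v-U)$ converges to a multiple of $(x\cdot Hx)U^3$. Inserting
this into the Kazdan-Warner identities in Section~\ref{s:KW} gives
\[
12\,a_0\,\mu-\frac{\pi^2}{2}\,\frac{a_1+t_*a_2}{1+t_*k(\theta)}\,\mu^2=o(\mu^2),
\]
where $t_*$ is the limit of $t$. The theorem follows in Section~\ref{s:apriori}. Since $t$ cancels
from the Kazdan-Warner identities, the case $t_*=0$ needs no separate treatment.

Several ingredients have a history. That only one bubble can form on $S^3$ is due to \cite{CGY,SZ},
see also \cite{Li}, and the use of a Pohozaev identity to exclude a second bubble comes from
\cite{SZ}. Our direct proof takes this identity in the integral form used by Jin, Li and Xiong
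\cite{JLX} and combines it with the $3G$ inequality of potential theory \cite{CFZ}. Estimating $v-U$
by a second blow up argument goes back to Chen and Lin \cite{CL98}. Correction terms that are a
polynomial times a power of $U$ were used by Khuri, Marques and Schoen \cite{KMS} for the Yamabe
problem, and by Leung \cite{Le} for prescribed scalar curvature in dimensions at least four.

\section{Preliminaries}\label{s:prelim}

Throughout, $k$ is as in Theorem~\ref{t:main} and $t\in(0,1]$, so $1+tk$ lies between two positive
constants. The derivatives of $k_\theta$ up to order four are bounded in $\R^3$. The letters $c,C$
denote positive constants independent of $t$ and of the solution. Integrals without a domain are
taken over $\R^3$, and $B_r$ is the ball of radius $r$ about the origin.

For $p=\St_\theta(x)$ and $q=\St_\theta(z)$ the Euclidean distance in $\R^4$ and the volume element of
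$S^3$ are
\begin{equation}\label{eq:stereo}
|p-q|=2U(x)U(z)|x-z|,\qquad dq=8U(z)^6\,dz,
\end{equation}
and $-\Delta\big(U\cdot(\psi\circ\St_\theta)\big)=U^5\cdot(3\psi-4\Delta_{S^3}\psi)\circ\St_\theta$
for functions $\psi$ on $S^3$. If $v=O(|x|^{-1})$ and $-\Delta v=f=O(|x|^{-5})$, then
\begin{equation}\label{eq:green}
v(x)=\frac1{4\pi}\int\frac{f(z)}{|x-z|}\,dz,
\end{equation}
since the difference is harmonic and vanishes at infinity. This applies to $u$ in \eqref{eq:flat}.

We use the Liouville theorem in the following form.

\begin{theorem}[\cite{CGS}]\label{t:CGS}
If $v\in C^2(\R^3)$ is a positive solution of $-\Delta v=3v^5$ with $v(0)=1=\max v$, then $v=U$.
\end{theorem}

The next two lemmas are classical.

\begin{lemma}\label{l:kernel}
If $-\Delta Z=15U^4Z$ and $|Z|\le CU^{1/2}$ in $\R^3$, and if $Z(0)=0$ and $\nabla Z(0)=0$, then $Z=0$.
\end{lemma}

\begin{proof}
The function $\psi:=(Z/U)\circ\St_\theta^{-1}$ solves $-\Delta_{S^3}\psi=3\psi$ away from $-\theta$, and
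$\psi(p)=O(|p+\theta|^{-1/2})$. The singularity is therefore removable, and $\psi$ is the restriction of a
linear function on $\R^4$. Since $\psi$ and its gradient vanish at $\theta$, we get $\psi=0$.
\end{proof}

\begin{lemma}\label{l:poho}
Let $K\in C^1(\R^3)$ and $\nabla K$ be bounded, and let $v=O(|x|^{-1})$ solve $-\Delta v=f:=3Kv^5$.
Then for every $\rho>0$
\begin{equation}\label{eq:poho}
\frac1{4\pi}\int_{|x|<\rho}\int_{|z|>\rho}\frac{|z|^2-|x|^2}{|x-z|^3}f(x)f(z)\,dz\,dx
=\rho\int_{\partial B_\rho}Kv^6-\int_{B_\rho}(x\cdot\nabla K)v^6 .
\end{equation}
Moreover, the Kazdan-Warner identities hold:
\begin{equation}\label{eq:KW}
\int\nabla K\,v^6=0,\qquad\int(x\cdot\nabla K)v^6=0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:green} gives
\[
2x\cdot\nabla v+v=\frac1{4\pi}\int\frac{|z|^2-|x|^2}{|x-z|^3}f(z)\,dz .
\]
Multiply by $f(x)$ and integrate over $B_\rho$. On the left the integrand is
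$K\operatorname{div}(v^6x)$, and we integrate by parts. On the right the kernel is bounded by
$(|x|+|z|)|x-z|^{-2}$, so the double integral converges absolutely, even over $\R^3\times\R^3$. The part
over $B_\rho\times B_\rho$ vanishes by antisymmetry. This proves \eqref{eq:poho}, and $\rho\to\infty$ gives
the second identity in \eqref{eq:KW}. The gradient of the kernel in \eqref{eq:green} is antisymmetric too,
so $0=2\int f\nabla v=\int K\nabla(v^6)$, which gives the first.
\end{proof}

The last lemma says that a set of small mass contributes only a small fraction of the solution in
\eqref{eq:green}.

\begin{lemma}\label{l:small}
Let $\phi$ solve \eqref{eq:sphere} and let $u$ be as in \eqref{eq:flat}. For every measurable
$A\subset\R^3$ and every $x\in\R^3$,
\[
\int_A\frac{u(z)^5}{|x-z|}\,dz\le C\Big(\|\phi\|_\infty\int_AUu^5\Big)^{\frac23}u(x).
\]
\end{lemma}

\begin{proof}
Put $E:=\St_\theta(A)$ and $p:=\St_\theta(x)$. By \eqref{eq:stereo},
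\[
\int_A\frac{u(z)^5}{|x-z|}\,dz=\frac{U(x)}4\int_E\frac{\phi(q)^5}{|p-q|}\,dq,\qquad
I:=\int_E\phi^5=8\int_AUu^5 .
\]
For $A=\R^3$ the first formula and \eqref{eq:green} show that $\phi(p)$ is comparable to
$\int_{S^3}\phi(q)^5|p-q|^{-1}dq$. The triangle inequality gives the $3G$ inequality
\[
\frac1{|p-q|\,|q-\zeta|}\le\frac1{|p-\zeta|}\Big(\frac1{|p-q|}+\frac1{|q-\zeta|}\Big).
\]
Hence, with $\kappa:=\sup_{\zeta\in S^3}\int_E\phi(q)^4|\zeta-q|^{-1}dq$,
\[
\int_E\frac{\phi(q)^5}{|p-q|}\,dq
\le C\int_{S^3}\phi(\zeta)^5\int_E\frac{\phi(q)^4}{|p-q|\,|q-\zeta|}\,dq\,d\zeta\le C\kappa\,\phi(p).
\]
To estimate $\kappa$, split the integral at $|\zeta-q|=s$ and use H\"older's inequality on the outer part:
\[
\kappa\le C\|\phi\|_\infty^4s^2+CI^{\frac45}s^{-\frac25}.
\]
We may assume $I>0$, and the choice $s^3=I\|\phi\|_\infty^{-5}$ gives $\kappa\le C(\|\phi\|_\infty I)^{2/3}$.
\end{proof}

\section{Blow up analysis}\label{s:blowup}

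In Sections \ref{s:blowup}--\ref{s:KW} we consider solutions $\phi_i$ of \eqref{eq:sphere} with
$t=t_i\in(0,1]$ and $\|\phi_i\|_\infty\to\infty$. After passing to a subsequence, $t_i\to t_*\in[0,1]$ and
maximum points of $\phi_i$ converge to some $\theta\in S^3$. We work in the coordinates $\St_\theta$, write
$k$ for $k_\theta$, and drop the index $i$. All limits are taken as $i\to\infty$.

Let $y$ be a point where $u$ attains its maximum over $\R^3$. By the choice of $\theta$,
\[
(1-o(1))\|\phi\|_\infty\le u(y)\le U(y)\|\phi\|_\infty ,
\]
so $y\to0$ and $u(y)/\|\phi\|_\infty\to1$. Define
\begin{gather*}
\mu:=\frac{1}{u(y)^{2}\sqrt{1+tk(y)}}\to0,\qquad
\eps:=\frac t{1+tk(y)}\to\eps_*:=\frac{t_*}{1+t_*k(0)},\\
v(x):=\frac{u(y+\mu x)}{u(y)},\qquad h(x):=\frac{k(y+\mu x)-k(y)}{\mu^2}.
\end{gather*}
Then $0<v\le v(0)=1$, each $v$ is $O(|x|^{-1})$, and
\begin{equation}\label{eq:v}
-\Delta v=f:=3Kv^5,\qquad K(x):=\frac{1+tk(y+\mu x)}{1+tk(y)}=1+\eps\mu^2h(x).
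\end{equation}
Here $c\le K\le C$, $K(0)=1$ and $|\nabla K|\le C\mu$. Interior estimates, the strong maximum principle and
Theorem~\ref{t:CGS} give
\[
v\to U\quad\text{in }C^2_{\rm loc}(\R^3).
\]
We apply Lemma~\ref{l:small} to the set $y+\mu A$ and the point $y+\mu x$. Since $\|\phi\|_\infty$ and $u(y)$
are comparable to $\mu^{-1/2}$, and $U(y+\mu z)\le C(1+\mu|z|)^{-1}$, it becomes
\begin{equation}\label{eq:small}
\int_A\frac{f(z)}{|x-z|}\,dz\le C\Big(\int_A\frac{f(z)}{1+\mu|z|}\,dz\Big)^{\frac23}v(x).
\end{equation}

\begin{lemma}\label{l:bubble}
For all large $i$ we have $v\le2U$ in $\R^3$.
\end{lemma}

\begin{proof}
Suppose this fails along a subsequence. Among the points where $v=2U$, let $x_0$ have the least norm $R$.
Then $v\le2U$ in $B_R$, and $R\to\infty$ because $v\to U$ locally uniformly. Put
\[
\rho:=\min(R/2,1/\mu)\to\infty,\qquad T:=\int_{|z|>\rho}\frac{f(z)}{|z|}\,dz .
\]

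We first show that $\rho T\to0$. The kernel in \eqref{eq:poho} is positive on the domain of integration, and
it is at least $c/|z|$ when $|x|<1$ and $|z|>2$. As $\int_{B_1}f\ge c$, we obtain
\[
T\le C\rho^{-3}+C\mu\,\Big|\int_{B_\rho}x\cdot\nabla k(y+\mu x)\,v^6\Big| .
\]
Since $|x|U^6$ is integrable, the last integral tends to $\nabla k(0)\cdot\int xU^6=0$ by dominated
convergence. With $\mu\le1/\rho$ this gives $\rho T\to0$.

Now we compute $v(x_0)$ from \eqref{eq:green}, dividing $\R^3$ into $B_\rho$, $A$ and the remaining set $D$,
where
\[
A:=\{\rho\le|z|\le2R\}\ \text{ if }\rho=R/2,\qquad A:=\{|z|\ge\rho\}\ \text{ otherwise}.
\]
On $B_\rho$ we have $R/|x_0-z|\le2$ and $f\le CU^5$. By dominated convergence and \eqref{eq:int1},
\[
\frac R{4\pi}\int_{B_\rho}\frac{f(z)}{|x_0-z|}\,dz\to\frac3{4\pi}\int U^5=1 .
\]
On $A$ we have $(1+\mu|z|)^{-1}\le4\rho/|z|$ in both cases, so by \eqref{eq:small} this set contributes at
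most $C(\rho T)^{2/3}v(x_0)$. The set $D$ is empty unless $\rho=R/2$. In that case $|x_0-z|\ge|z|/2$ on $D$,
so $D$ contributes at most $CT=o(1/R)$. Altogether,
\[
Rv(x_0)\le1+o(1)+o(1)\,Rv(x_0).
\]
This is impossible, since $Rv(x_0)=2RU(x_0)\to2$.
\end{proof}

\section{Expansion of the perturbation term}\label{s:expansion}

We have $\nabla K=\eps\mu^2\nabla h$, and $\eps\neq0$ for every $i$. Thus \eqref{eq:KW} reads
\begin{equation}\label{eq:KWh}
\int\nabla h\,v^6=0,\qquad\int(x\cdot\nabla h)\,v^6=0 .
\end{equation}
Put $H:=D^2k(0)$ and $Q(x):=\frac12\,x\cdot Hx$.

\begin{lemma}\label{l:h}
The point $\theta$ belongs to $\cA$, and $Q$ is harmonic. Moreover $h\to Q$ in $C^1_{\rm loc}(\R^3)$, and
\[
|\nabla h|\le CU^{-1},\qquad|h|\le CU^{-2}\quad\text{in }\R^3 .
\]
\end{lemma}

\begin{proof}
Write
\[
\nabla h(x)=b+\int_0^1D^2k(y+s\mu x)\,x\,ds,\qquad b:=\frac{\nabla k(y)}\mu .
\]
The integral is bounded by $C|x|$ and tends to $Hx$ locally uniformly. By Lemma~\ref{l:bubble} and dominated
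convergence, the first identity in \eqref{eq:KWh} gives $b\int v^6\to-\int Hx\,U^6=0$. Hence $b\to0$. This
yields $\nabla k(0)=0$ and, as $h(0)=0$, the assertions about $h$.

The function $|x|U^{-1}U^6$ is integrable, so we may also pass to the limit in the second identity. We get
$\int(x\cdot Hx)U^6=0$, that is, $\operatorname{tr}H=0$. Since
$\operatorname{tr}H=4\Delta_{S^3}k(\theta)$, we have $\theta\in\cA$.
\end{proof}

Because $Q$ is harmonic, formula \eqref{eq:lap} gives
\begin{equation}\label{eq:corr}
(-\Delta-15U^4)(QU^3)=6\,QU^5 .
\end{equation}
This is the only inhomogeneous linear equation that we have to solve.

\begin{lemma}\label{l:w}
The perturbation term $w:=\mu^{-2}(v-U)$ satisfies
\[
|w|\le CU^{\frac12}\ \text{ in }\R^3,\qquad w\to\tfrac12\eps_*QU^3\ \text{ in }C^1_{\rm loc}(\R^3).
\]
\end{lemma}

\begin{proof}
Both $v$ and $U$ attain the maximum value $1$ at the origin, so $w(0)=0$ and $\nabla w(0)=0$. By \eqref{eq:v},
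\[
-\Delta w=Vw+3\eps hv^5,\qquad V:=3\sum_{j=0}^4v^jU^{4-j},
\]
where $0<V\le CU^4$ and $V\to15U^4$ locally uniformly. Put $N:=1+\|w\|_\infty$. Lemmas~\ref{l:bubble} and
\ref{l:h} give $|\Delta w|\le CNU^3$. By \eqref{eq:lap} we have $-\Delta(U^{1/2})\ge\frac14U^3$. As $w$ vanishes
at infinity, the maximum principle yields
\begin{equation}\label{eq:barrier}
|w|\le CNU^{\frac12}.
\end{equation}
By interior $L^p$ estimates and \eqref{eq:barrier}, every subsequence of $w/N$ has a further subsequence that
converges in $C^1_{\rm loc}(\R^3)$ and uniformly in $\R^3$.

If $N\to\infty$ along a subsequence, we obtain a limit $Z$ with $\|Z\|_\infty=1$ that satisfies the hypotheses
of Lemma~\ref{l:kernel}, a contradiction. So $N$ is bounded, and \eqref{eq:barrier} is the asserted estimate.
Any subsequential limit $W$ of $w$ solves
\[
(-\Delta-15U^4)W=3\eps_*QU^5,\qquad W(0)=0,\quad\nabla W(0)=0,\quad|W|\le CU^{\frac12}.
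\]
By \eqref{eq:corr}, Lemma~\ref{l:kernel} applies to $W-\frac12\eps_*QU^3$ and shows that it vanishes.
\end{proof}

From Lemmas~\ref{l:bubble} and \ref{l:w} we obtain
\begin{equation}\label{eq:v6}
\frac{|v^6-U^6|}{\mu^2}\le CU^{\frac{11}2},\qquad
\frac{v^6-U^6}{\mu^2}\to3\eps_*QU^8\ \text{ pointwise}.
\end{equation}

\section{Expansion of the Kazdan-Warner identities}\label{s:KW}

Since $\theta\in\cA$, the matrix $H$ is invertible by assumption. The first identity in \eqref{eq:KWh} now
locates the center $y$.

\begin{lemma}\label{l:y}
We have $y=-\frac12\mu^2H^{-1}\nabla\Delta k(0)+o(\mu^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:KWh}, \eqref{eq:v6} and the bound $|\nabla h|\le CU^{-1}$,
\[
\int\nabla k(y+\mu x)\,U^6=\mu\int\nabla h\,(U^6-v^6)=O(\mu^3).
\]
Expand $\nabla k$ about $y$ to second order. The linear term is odd in $x$, and $|x|^2U^6$ is integrable. So by
dominated convergence and \eqref{eq:int1} the left hand side equals
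\[
\frac{\pi^2}4\Big(\nabla k(y)+\frac{\mu^2}2\nabla\Delta k(0)\Big)+o(\mu^2).
\]
The claim follows because $\nabla k(y)=Hy+o(|y|)$.
\end{proof}

The second identity gives the conditions on $\theta$ and $t_*$.

\begin{lemma}\label{l:balance}
We have $a_0(\theta)=0$ and $a_1(\theta)+t_*a_2(\theta)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:KWh},
\begin{equation}\label{eq:split}
0=4\int(x\cdot\nabla h)\,U^6+4\int(x\cdot\nabla h)(v^6-U^6).
\end{equation}
Since $4xU^6=-\nabla(U^4)$, an integration by parts turns the first term into $\int\Delta k(y+\mu x)\,U^4$.
The mean value theorem, dominated convergence and $\int U^4=\pi^2$ give
\[
\int\Delta k(y+\mu x)\,U^4=\int\Delta k(\mu x)\,U^4+\pi^2\,y\cdot\nabla\Delta k(0)+o(|y|).
\]
By Lemmas~\ref{l:poisson} and \ref{l:y} this equals
\[
12\,a_0(\theta)\,\mu-\frac{\pi^2}2\,a_1(\theta)\,\mu^2+o(\mu^2).
\]

In the second term of \eqref{eq:split} we have $x\cdot\nabla h\to2Q$. By Lemma~\ref{l:h} and \eqref{eq:v6} the
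integrand is bounded by $C\mu^2U^{7/2}$, and $U^{7/2}$ is integrable. So this term, divided by $\mu^2$, tends to
\[
24\,\eps_*\int Q^2U^8=6\,\eps_*\cdot\frac{5\pi}{32}\int_{|x|=1}(x\cdot Hx)^2
=\frac{\pi^2}2\,\eps_*\,\sigma(\theta),
\]
where we used \eqref{eq:int2}. Thus \eqref{eq:split} says
\[
12\,a_0(\theta)\,\mu-\frac{\pi^2}2\big(a_1(\theta)-\eps_*\sigma(\theta)\big)\mu^2=o(\mu^2),
\]
and both coefficients must vanish. Finally,
\[
(1+t_*k(0))\big(a_1(\theta)-\eps_*\sigma(\theta)\big)=a_1(\theta)+t_*a_2(\theta). \qedhere
\]
\end{proof}

\section{A priori estimates}\label{s:apriori}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose there are $t_i\in(0,1]$ satisfying \eqref{eq:gap} and corresponding solutions $\phi_i$ with
$\|\phi_i\|_\infty\to\infty$. Take $t_*$ and $\theta$ as in Section~\ref{s:blowup}. By Lemmas~\ref{l:h} and
\ref{l:balance},
\[
\theta\in\cA,\qquad a_0(\theta)=0,\qquad a_1(\theta)+t_*a_2(\theta)=0 .
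\]
If $a_2(\theta)=0$, then $a_1(\theta)=0$ and hence $\sigma(\theta)=0$, which is impossible because $H\neq0$.
Therefore $\theta\in M$ and $t_i\to-a_1(\theta)/a_2(\theta)$ along a subsequence. This contradicts
\eqref{eq:gap}, so the solutions in question are uniformly bounded above.

At a maximum point of $\phi$, equation \eqref{eq:sphere} gives $(1+tk)\phi^4\ge1$, so $\max\phi\ge c$. We may
read \eqref{eq:sphere} as a linear equation with uniformly bounded coefficients. Harnack's inequality then gives
$\phi\ge C^{-1}$, and the $L^p$ and Schauder estimates give the bound in $C^{2,\alpha}(S^3)$.
\end{proof}

\appendix

\section{Formulas and integrals}

If $P$ is a homogeneous harmonic polynomial of degree $\ell$ and $g$ is a function of $r=|x|$, then
$\Delta(Pg)=P\big(g''+\frac{2\ell+2}rg'\big)$. For $g=U^a$ this gives
\begin{equation}\label{eq:lap}
-\Delta(PU^a)=P\big(a(2\ell+1-a)\,U^{a+2}+a(a+2)\,U^{a+4}\big).
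\end{equation}
We used the cases $(\ell,a)=(0,1)$, $(0,\frac12)$ and $(2,3)$. The substitution $r=\tan s$ gives
\begin{gather}
\int U^4=\pi^2,\qquad\int U^5=\frac{4\pi}3,\qquad\int U^6=\frac{\pi^2}4,\qquad
\int x_jx_l\,U^6=\frac{\pi^2}4\,\delta_{jl},\label{eq:int1}\\
\int_0^\infty\frac{r^6\,dr}{(1+r^2)^4}=\frac{5\pi}{32},\qquad
\int_0^\infty\Big(1-\frac{r^4}{(1+r^2)^2}\Big)dr=\frac{3\pi}4 .\label{eq:int2}
\end{gather}

\begin{lemma}\label{l:poisson}
Let $\theta\in\cA$ and write $k$ for $k_\theta$. As $\mu\to0$,
\[
\int\Delta k(\mu x)\,U^4=12\,a_0(\theta)\,\mu-\frac{\pi^2}2\,\Delta^2k(0)\,\mu^2+o(\mu^2).
\]
\end{lemma}

\begin{proof}
Let $r^2\gamma(r)$ be the mean value of $\Delta k$ over $\partial B_r$. The function $\Delta k$ is bounded, of
class $C^2$, and zero at the origin. Hence $\gamma$ is bounded and integrable on $(0,\infty)$, and
$\gamma(r)\to\frac16\Delta^2k(0)$ as $r\to0$. In polar coordinates,
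\begin{align*}
\int\Delta k(\mu x)\,U^4&=4\pi\mu^2\int_0^\infty\gamma(\mu r)\frac{r^4}{(1+r^2)^2}\,dr\\
&=4\pi\mu\int_0^\infty\gamma(r)\,dr-4\pi\mu^2\int_0^\infty\gamma(\mu r)\Big(1-\frac{r^4}{(1+r^2)^2}\Big)dr .
\end{align*}
By dominated convergence and \eqref{eq:int2}, the last integral tends to $\frac\pi8\Delta^2k(0)$.

It remains to compute $\int_0^\infty\gamma$. Let $m(r)$ be the mean value of $k-k(0)$ over $\partial B_r$. Since
$\Delta k(0)=0$, it is also the mean value of $k-T^2k$. We have $(r^2m')'=r^4\gamma$, so $m'=O(r^3)$ and
$m=O(r^4)$ as $r\to0$, while $m$ and $m'$ are bounded. Two integrations by parts, without boundary terms, give
\[
4\pi\int_0^\infty\gamma\,dr=4\pi\int_0^\infty\frac{(r^2m')'}{r^4}\,dr
=48\pi\int_0^\infty\frac{m}{r^4}\,dr=12\,a_0(\theta). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Bahri and J.-M.~Coron, \emph{The scalar-curvature problem on the standard three-dimensional
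sphere}, J. Funct. Anal. \textbf{95} (1991), 106--172.

\bibitem{BE} J.-P.~Bourguignon and J.-P.~Ezin, \emph{Scalar curvature functions in a conformal class of metrics
and conformal transformations}, Trans. Amer. Math. Soc. \textbf{301} (1987), 723--736.

\bibitem{CGS} L.~Caffarelli, B.~Gidas and J.~Spruck, \emph{Asymptotic symmetry and local behavior of semilinear
elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CGY} S.-Y.~A.~Chang, M.~Gursky and P.~Yang, \emph{The scalar curvature equation on 2- and 3-spheres},
Calc. Var. Partial Differential Equations \textbf{1} (1993), 205--229.

\bibitem{CL98} C.-C.~Chen and C.-S.~Lin, \emph{Estimate of the conformal scalar curvature equation via the method
of moving planes. II}, J. Differential Geom. \textbf{49} (1998), 115--178.

\bibitem{CL01} C.-C.~Chen and C.-S.~Lin, \emph{Prescribing scalar curvature on $S^N$. Part 1: Apriori estimates},
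J. Differential Geom. \textbf{57} (2001), 67--171.

\bibitem{CFZ} M.~Cranston, E.~Fabes and Z.~Zhao, \emph{Conditional gauge and potential theory for the
Schr\"odinger operator}, Trans. Amer. Math. Soc. \textbf{307} (1988), 171--194.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{JLX} T.~Jin, Y.~Y.~Li and J.~Xiong, \emph{The Nirenberg problem and its generalizations: a unified
approach}, Math. Ann. \textbf{369} (2017), 109--151; arXiv:1411.5743.

\bibitem{KW} J.~Kazdan and F.~Warner, \emph{Existence and conformal deformation of metrics with prescribed
Gaussian and scalar curvatures}, Ann. of Math. (2) \textbf{101} (1975), 317--331.

\bibitem{KMS} M.~Khuri, F.~Marques and R.~Schoen, \emph{A compactness theorem for the Yamabe problem},
J. Differential Geom. \textbf{81} (2009), 143--196.

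\bibitem{Le} M.~C.~Leung, \emph{Refined estimates for simple blow-ups of the scalar curvature equation on $S^n$},
Trans. Amer. Math. Soc. \textbf{370} (2018), 1123--1157.

\bibitem{Li} Y.~Y.~Li, \emph{Prescribing scalar curvature on $S^n$ and related problems. I},
J. Differential Equations \textbf{120} (1995), 319--410.

\bibitem{S1} M.~Schneider, \emph{A priori estimates for the scalar curvature equation on $S^3$},
arXiv:math/0412047 (2004).

\bibitem{S2} M.~Schneider, \emph{Prescribing scalar curvature on $S^3$}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{24} (2007), 563--587.

\bibitem{S3} M.~Schneider, \emph{The scalar curvature equation on $S^3$}, arXiv:0808.4005 (2008).

\bibitem{SZ} R.~Schoen and D.~Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial
Differential Equations \textbf{4} (1996), 1--25.

\end{thebibliography}

\end{document}
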